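\documentclass[11pt]{article}

\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Space}{\mathcal{X}}
\newcommand{\Types}{\mathcal{Z}}
\newcommand{\Giant}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Damp}{\widetilde{\mathcal{E}}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bottlenecks, Spectrum, and Mixing Time in a General Class \\ of Scale-Free Networks with Underlying Geometry}
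\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Chung-Lu random graph can be given a geometry by placing its vertices at random in a ground space and letting the edge probabilities depend on the positions, subject only to keeping the Chung-Lu marginals. Bringmann, Keusch, and Lengler proved that for power-law exponents $2<\beta<3$ the average distance does not notice which geometry is chosen. Bottlenecks and random walks do notice, and so far they have been analyzed one geometry at a time.

We determine how they depend on the geometry, for arbitrary ground spaces and up to polylogarithmic factors. If the edge probability grows with the product of the two weights, as in all standard models, then the giant component has the same conductance and mixing time as a deterministic kernel on the ground space. It also has the same Laplacian eigenvalues, up to a factor two in the index. We assume no metric, symmetry, or smoothness, and the average degree is bounded. Without the product assumption, conductance and spectral gap lie between their mean-field values and the squares of these values, and both ends are attained.

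In every geometry the mixing time is at most $n^{\beta-2}\log^{O(1)}n$, so hyperbolic random graphs are extremal. As an application we compute the conductance and mixing exponents of geometric inhomogeneous random graphs for every Boolean distance function. Up to polylogarithmic factors, this answers the open question of which of them are expanders.
\end{abstract}

\section{Introduction}

Social and technological networks tend to combine two features. Their degrees follow a power law with an exponent $2<\beta<3$, and their edges prefer to join vertices that are similar in some respect. The first feature is captured by Chung-Lu random graphs~\cite{CL}, in which vertices of weights $w$ and $w'$ are adjacent with probability about $\min\{1,ww'/n\}$. The second is usually modeled by random positions in a ground space. This leads to hyperbolic random graphs~\cite{HRG}, to geometric inhomogeneous random graphs (GIRGs)~\cite{GIRG}, and to non-metric variants in which agreement in a few features suffices for a tie~\cite{BKL,KRS}. The right ground space for a real network is rarely known, and Bringmann, Keusch, and Lengler~\cite{BKL} proposed to study all of them at once. They allow any dependence on the positions that preserves the Chung-Lu marginals, and they show that the average distance is always $(2\pm o(1))\log\log n/|\log(\beta-2)|$.

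Their theorem identifies a quantity that the geometry cannot influence. It leaves open how the geometry acts on the quantities that it does influence. Foremost among these are the conductance, the Laplacian spectrum, and the mixing time of the random walk. They measure how easily a network falls apart, how pronounced its communities are, and how fast one can sample or average on it.

What is known about them is a list of cases. Euclidean GIRGs can be cut in half by removing $n^{1-\Omega(1)}$ edges~\cite{GIRG}. Kiwi and Mitsche~\cite{KM} showed that threshold hyperbolic random graphs have spectral gap $n^{2-\beta}$ up to polylogarithmic factors, and Cipriani and Salvi~\cite{CS} found the mixing exponent of scale-free percolation on a cycle in several regimes. For the non-metric minimum component distance, Lengler and Todorovi\'c~\cite{LT} proved that there is no sublinear separator. Kaufmann, Ravi, and Schaller~\cite{KRS} studied the same question for all Boolean distance functions, which are built from the coordinates by minima and maxima. Kaufmann, Lengler, Schaller, and Sturm~\cite{KLSS} proved that for the minimum component distance the vertices of large degree induce an expander, and asked what happens for other Boolean distance functions. Models with light-tailed degrees on Euclidean spaces are treated in~\cite{BBY,CrS,KMM,MS}.

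All these proofs use the cells, strips, or sectors of a particular space. General concentration theorems for random graphs~\cite{Oli,CR} need no such structure, but they do not help here. They require large minimum expected degree, and their additive error is far larger than a polynomially small spectral gap.

\paragraph{Our Contribution:}
We reduce the problem, for every ground space, to a deterministic one. Let $J(x,y)$ be $n$ times the probability that two vertices at positions $x$ and $y$ are adjacent, averaged over their weights. Suppose that the edge probability grows with the product of the weights. Our main result, Theorem~\ref{thm:product}, says that the giant component then has the conductance, the spectrum, and the mixing time of the kernel $J$, up to polylogarithmic factors. Each of these quantities is sensitive to a single bad set of vertices, and a constant fraction of the vertices have bounded degree. Nevertheless, sampling creates no bottleneck that is not already present in the ground space. For translation-invariant models the mixing time is thus given by a Fourier integral, and for Boolean distance functions we evaluate all exponents (Theorem~\ref{thm:distance}).

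For the remaining models of the class we find that the mean-field prediction can be wrong by a polynomial factor, and we determine by how much. The true spectral gap lies between the predicted one and its square, and both extremes occur (Theorem~\ref{thm:general}). In particular, a model mixes in polylogarithmic time if and only if its kernel does. We also prove an isoperimetric inequality that holds in all geometries (Theorem~\ref{thm:iso}). The polylogarithmic factors are not optimized, and in the cases that they cover, the results of~\cite{KM,LT,KLSS} are more precise than ours.

The proofs rest on one structural fact. In every geometry, a vertex of large weight $w$ has effective resistance at most about $w^{\beta-3}$ to the heaviest vertices. This limits the influence that a single vertex can have on the energy of any function, which is what a matrix Chernoff bound needs in order to give a \emph{multiplicative} approximation. Our ``transfer lemma'' (Lemma~\ref{lem:transfer}) applies this idea in four rounds of vertex exposure. It extends every function on the giant component to the whole space, at a polylogarithmic cost in energy.

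Several ingredients have precedents. The link between resistances and spectral approximation is due to Spielman and Srivastava~\cite{SS}, who sample the edges of a given graph. We have to sample vertices, and no given graph is available. Comparing a graph with a continuum through an extension map is a standard method for manifolds~\cite{BIK}. Flows through layers of increasing weight were used for hyperbolic random graphs in~\cite{KM,KSS}. Our Lemmas~\ref{lem:capacity} and~\ref{lem:fringe} are quantitative relatives of the greedy path lemma and the bulk lemma of~\cite{BKL}.

\paragraph{Organization of the Paper:}
Section~\ref{sec:model} contains the model and the precise statements, and Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:basic} proves the estimates that hold in every geometry, including the isoperimetric inequality. The transfer lemma is proved in Section~\ref{sec:transfer} and applied in Section~\ref{sec:main}. Section~\ref{sec:examples} treats the distance model and the example in which the mean-field prediction fails. Open questions follow in Section~\ref{sec:conclusion}.

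\section{Model and Results}\label{sec:model}

\subsection{Definition of the Model}

\paragraph{Power law weights:}
Fix $2<\beta<3$. The vertices of $V=[n]$ draw independent weights from a distribution on $[1,\infty)$ with the following property.
\begin{enumerate}
\item[(PL)] $\Pr[w\ge t]=O(t^{1-\beta})$ for all $t\ge1$, and $\Pr[w\ge t]=\Omega(t^{1-\beta})$ for $1\le t\le n^{2/3}$.
\end{enumerate}

\paragraph{Random graph model:}
Independently of the weights, the vertices draw independent positions from a probability space $(\Space,\mu)$. The \emph{type} $z_v$ of a vertex $v$ is the pair of its position and its weight. We write $\Types=\Space\times[1,\infty)$ for the set of types and $\nu$ for the law of $z_v$. Given the types, the graph $G$ contains each edge $uv$ independently with probability $p(z_u,z_v)$. Here $p\colon\Types^2\to[0,1]$ is symmetric and measurable, and it satisfies two conditions.
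\begin{enumerate}
\item[(EP1)] For all $x\in\Space$ and $w,w'\ge1$,
\[
\int p\big((x,w),(y,w')\big)\,d\mu(y)=\Theta\big(\min\{1,ww'/n\}\big).
\]
\item[(EP2)] There is a constant $C_0\ge1$ such that $p(z,z')=\Omega(1)$ whenever both types have weight at least $C_0\sqrt n$.
\end{enumerate}
We speak of a \emph{product model} if the following condition holds as well.
\begin{enumerate}
\item[(EP3)] There is a constant $C_1\ge1$ such that, for all $x,y\in\Space$,
\[
p\big((x,w),(y,w')\big)\le C_1\,p\big((x,\hat w),(y,\hat w')\big)\qquad\text{whenever }\hat w\hat w'\ge C_1ww'.
\]
\end{enumerate}
The space $\Space$, the two distributions, and the function $p$ may all depend on $n$. Only $\beta$ and the constants in these conditions must be fixed.

\paragraph{Discussion of the model:}
This is the class of~\cite{BKL} with two specializations. First, the weights are sampled from a power law without lower-order corrections, and $p$ sees a vertex only through its type. Second, (EP2) is a stronger form of the condition with the same name in~\cite{BKL}. That condition only serves to make the giant component unique, and it permits two halves of the graph to be joined by very few edges.

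\paragraph{Examples:}
With sampled weights, all the concrete models studied in~\cite{BKL} are product models: Chung-Lu graphs, GIRGs, hyperbolic random graphs at zero and at positive temperature, and the distance model recalled below. So are the GIRGs with Boolean distance functions of~\cite{KRS}.

\subsection{Results of this paper}

We write $X\lesssim Y$ if $X\le(\log n)^{C}\,Y$ for all large $n$, where $C$ depends only on the constants of the model. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. The abbreviation \emph{whp} refers to probability $1-n^{-\omega(1)}$, and \emph{a.a.s.}\ refers to probability $1-o(1)$.

Let $\Giant$ be the largest component of $G$. For $q\in\{1,2\}$ and $f\colon\Giant\to\R$ put
\[
\En_q(f):=\sum_{uv\in E(\Giant)}|f(u)-f(v)|^q,\qquad
\gamma_q(G):=\inf_{f\text{ non-constant}}\frac{\En_q(f)}{\min_{c\in\R}\sum_{v\in\Giant}\deg(v)|f(v)-c|^q}.
\]
Then $\gamma_1(G)$ is the \emph{conductance} of $\Giant$, and $\gamma_2(G)$ is its \emph{spectral gap}. Let $0=\lambda_1(G)<\lambda_2(G)\le\dots$ be the eigenvalues of the normalized Laplacian of $\Giant$, with the convention $\lambda_k(G):=1$ for $k>|\Giant|$. Let $\tmix(G)$ be the mixing time of the lazy random walk on $\Giant$, in total variation and from the worst starting vertex.

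The model has two \emph{mean-field kernels}, one on $(\Types,\nu)$ and one on $(\Space,\mu)$:
\[
K(z,z'):=n\,p(z,z'),\qquad J(x,y):=n\,\Ex_{w,w'}\big[p\big((x,w),(y,w')\big)\big].
\]
For a symmetric kernel $\Psi\ge0$ on a probability space and bounded functions $F$ on that space, let $\En_q^\Psi(F):=\iint\Psi(y,y')|F(y)-F(y')|^q$, and define
\[
\gamma_q(\Psi):=\min\Big\{1,\ \inf_{F}\frac{\En^\Psi_q(F)}{\min_c\|F-c\|_q^q}\Big\},\qquad
\lambda_k(\Psi):=\min\Big\{1,\ \inf_{\dim U=k}\ \sup_{F\in U\setminus\{0\}}\frac{\En_2^\Psi(F)}{\|F\|_2^2}\Big\}.
\]
Functions are identified if they agree almost everywhere, the first infimum is over non-constant $F$, and $\inf\emptyset=\infty$. As for graphs, $\lambda_2=\gamma_2$.

\paragraph{The graph and its ground space:}
Our main result is the following.

\begin{theorem}[Section~\ref{sec:main}]\label{thm:product}
Consider any product model, and let $2\le k=k(n)\le n$. Then a.a.s.
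\[
\gamma_1(G)\approx\gamma_1(J),\qquad \tmix(G)\approx\frac1{\gamma_2(J)},\qquad \lambda_k(J)\lesssim\lambda_k(G)\lesssim\lambda_{2k-2}(J).
\]
\end{theorem}

\paragraph{Arbitrary models:}
Without (EP3), different pairs of weights may see unrelated geometries, so the natural kernel is $K$. It predicts the truth up to a square.

\begin{theorem}[Sections~\ref{sec:main} and~\ref{sec:examples}]\label{thm:general}
Let $q\in\{1,2\}$.
\begin{enumerate}[(i)]
\item In every model, a.a.s.\ $\max\{\gamma_q(K)^2,\,n^{2-\beta}\}\lesssim\gamma_q(G)\lesssim\gamma_q(K)$. In particular, $\tmix(G)$ is a.a.s.\ polylogarithmic if and only if $\gamma_2(K)\gtrsim1$.
\item For every $0<\xi\le(\beta-2)/2$ there are two models with $\gamma_q(K)\approx n^{-\xi}$ such that a.a.s.\ $\gamma_q(G)\approx n^{-\xi}$ in the first and $\gamma_q(G)\approx n^{-2\xi}$ in the second.
\end{enumerate}
\end{theorem}

\paragraph{Isoperimetry:}
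Let $\vol(S)$ be the sum of the degrees in $S$, and let $e(S,S')$ count the edges between $S$ and $S'$.

\begin{theorem}[Section~\ref{sec:basic}]\label{thm:iso}
In every model, whp all sets $S\subseteq\Giant$ satisfy
\[
e(S,\Giant\setminus S)\gtrsim\min\{\vol(S),\vol(\Giant\setminus S)\}^{3-\beta}.
\]
Moreover, whp $\gamma_q(G)\gtrsim n^{2-\beta}$ for $q\in\{1,2\}$, and $\tmix(G)\lesssim n^{\beta-2}$.
\end{theorem}

By~\cite{KM}, threshold hyperbolic random graphs attain the bound on the mixing time. So no geometry mixes more slowly than the hyperbolic plane, up to polylogarithmic factors.

\paragraph{Explicit exponents:}
In the \emph{distance model} of~\cite{BKL}, the ground space is the torus $\T^d=\R^d/\Z^d$ with Lebesgue measure, and $\|\cdot\|\colon\T^d\to\R_{\ge0}$ is an arbitrary even measurable function. Let $\upsilon(h)$ be the volume of $\{h'\mid\|h'\|\le\|h\|\}$. We assume that the volume of a ball depends continuously on its radius and starts at $0$, so that $\upsilon(h)$ is uniform in $[0,1]$ for uniform $h$. For a constant $\alpha>1$, the edge probability is
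\begin{equation}\label{eq:distance}
p\big((x,w),(y,w')\big)=\Theta\Big(\min\Big\{1,\frac{ww'}{n\,\upsilon(x-y)}\Big\}^{\alpha}\Big).
\end{equation}
In the threshold case $\alpha=\infty$, we require that $p=\Theta(1)$ if the fraction in~\eqref{eq:distance} exceeds some constant, and that $p=0$ if it is below some positive constant.

Every Boolean distance function can be written as
\begin{equation}\label{eq:boolean}
\|h\|=\min_{I\in\mathcal I}\ \max_{i\in I}|h_i|
\end{equation}
for a non-empty family $\mathcal I$ of non-empty subsets of $[d]$. For such a family let
\[
\delta:=\min_{I\in\mathcal I}|I|,\qquad \delta^*:=\max_{i\in[d]}\ \min\{|I|\mid I\in\mathcal I,\ i\notin I\}\in[\delta,\infty].
\]

\begin{theorem}[Section~\ref{sec:examples}]\label{thm:distance}
Consider the distance model, and let $s:=\min\{\alpha,\beta-1\}$.
\begin{enumerate}[(i)]
\item For every distance function, a.a.s.
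\[
\frac1{\tmix(G)}\approx\inf_{k\in\Z^d\setminus\{0\}}\int_{\T^d}n\min\big\{1,(n\upsilon(h))^{-s}\big\}\big(1-\cos(2\pi k\cdot h)\big)\,dh.
\]
\item If $d$ is constant and the distance is given by~\eqref{eq:boolean}, then a.a.s.\ $\gamma_1(G)\approx n^{-\xi_1}$ and $\tmix(G)\approx n^{\xi_2}$, where
\[
\xi_q:=\min\Big\{\alpha-1,\ \beta-2,\ \frac q\delta,\ \frac{\delta^*}{\delta}-1\Big\}.
\]
\end{enumerate}
\end{theorem}

Thus a Boolean distance function gives polylogarithmic mixing time if and only if no coordinate belongs to all the smallest sets of $\mathcal I$.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

For quadratic forms, $M\le M'$ means that $M(f)\le M'(f)$ for all $f$, and similarly for $\lesssim$. We use the inequality $|a_1+\dots+a_r|^q\le r\sum_i|a_i|^q$, for $q\in\{1,2\}$, without comment. The following facts are standard~\cite{Chung,LP}:
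\begin{equation}\label{eq:standard}
\gamma_1(G)=\min_{\emptyset\ne S\subsetneq\Giant}\frac{e(S,\Giant\setminus S)}{\min\{\vol(S),\vol(\Giant\setminus S)\}},\qquad
\gamma_2(G)\le2\gamma_1(G),\qquad \tmix(G)\approx\frac1{\gamma_2(G)}.
\end{equation}
Summing over the dyadic scales of $w$ shows that two independent weights satisfy
\begin{equation}\label{eq:producttail}
\Pr[ww'\ge t]=O\big(t^{1-\beta}\log(2t)\big)\qquad\text{for all }t\ge1.
\end{equation}

\subsection{Concentration inequalities}

If an event $\mathcal A$ holds whp, then by Markov's inequality, for every $\sigma$-field $\F$ and every constant $C$,
\begin{equation}\label{eq:conditional}
\Pr[\mathcal A^c\mid\F]\le n^{-C}\qquad\text{whp}.
\end{equation}
Besides the usual Chernoff bounds we need their matrix version.

\begin{theorem}[Tropp, Theorem~1.1 in~\cite{Tropp}]\label{thm:tropp}
Let $X_i$ be finitely many independent positive semidefinite random $r\times r$ matrices with $\|X_i\|\le R$, and let $\lambda$ be the least eigenvalue of $\sum_i\Ex X_i$. Then the least eigenvalue of $\sum_iX_i$ exceeds $\lambda/2$ with probability at least $1-re^{-\lambda/(8R)}$.
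\end{theorem}

We apply it in a form that allows an additive error.

\begin{lemma}\label{lem:chernoff}
Let $Q$ be a quadratic form on a real vector space of dimension at most $2n$, and let $M_i$ be finitely many independent random quadratic forms with $0\le M_i\le Q$. Then whp
\[
\sum_i\Ex M_i\le2\sum_iM_i+\lceil\log^2n\rceil\,Q.
\]
\end{lemma}

\begin{proof}
All forms vanish on the kernel of $Q$, so we may assume that $Q$ is positive definite. Let $t:=\lceil\log^2n\rceil$, and add $t$ deterministic copies of $Q$ to the family. Choose coordinates in which $S:=\sum_i\Ex M_i+tQ$ is the identity matrix. Then all summands have norm at most $1/t$. By Theorem~\ref{thm:tropp} we have $\sum_iM_i+tQ\ge S/2$ with probability at least $1-2ne^{-t/8}$.
\end{proof}

\section{Basic Properties}\label{sec:basic}

Fix a constant $b\ge2$ so large that $\Pr[t\le w<bt]=\Theta(t^{1-\beta})$ for $1\le t\le n^{2/3}$. In a product model we also require $b\ge C_1$. Let $w_j:=b^j$, and call $Z_j:=\Space\times[w_j,w_{j+1})$ the \emph{$j$-th layer}. Let $\ell$ and $m$ be the least integers with
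\[
w_\ell\ge(\log n)^{6/(3-\beta)}\qquad\text{and}\qquad w_{m-1}\ge C_0\sqrt n .
\]
A vertex is \emph{heavy} if its weight is at least $w_\ell$, and \emph{light} otherwise. Put
\[
d_{ij}:=w_iw_j^{2-\beta},\qquad D_i:=d_{ii}=w_i^{3-\beta},
\]
so that $D_\ell\ge\log^6n$. By (PL) and (EP1),
\begin{equation}\label{eq:layerdegree}
\int_{Z_j}K(z,z')\,d\nu(z')=\Theta(d_{ij})\qquad\text{for }0\le i,j\le m\text{ and }z\in Z_i.
\end{equation}
Similarly, for every type $z=(x,w)$ and every $j\le\ell$,
\begin{equation}\label{eq:totaldegree}
\int_{\Types}K(z,\cdot)\,d\nu=O(\min\{w,n\}),\qquad \int_{Z_j}K(z,\cdot)\,d\nu=\Theta\big(\min\{ww_j,n\}\,w_j^{1-\beta}\big).
\end{equation}

We split $V$ deterministically into five classes $A,B^1,B^2,B^3,B^4$, each of size at least $\lfloor n/5\rfloor$. Let $A_j$ be the set of vertices of $A$ in layer $j$. The graph $H:=G[A_\ell\cup\dots\cup A_m]$ serves as a reference throughout. For a function $f$ on its vertices, let $\bar f$ be the average of $f$ over $A_m$, and let
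\[
Q(f):=\sum_{uv\in E(H)}(f(u)-f(v))^2 .
\]

\begin{lemma}\label{lem:degrees}
There is a number $\Delta\lesssim1$ such that the following event $\Good$ holds whp.
\begin{enumerate}[(i)]
\item For $0\le i,j\le m$, every vertex in layer $i$ has $O(d_{ij}+\log^2n)$ neighbors in layer $j$. If $d_{ij}\ge\log^2n$, then it has $\Omega(d_{ij})$ neighbors in $A_j$.
\item Every vertex of weight less than $w_{\ell+1}$ has degree at most $\Delta$. Every heavy vertex $v$ has at least $\max\{1,\deg(v)/\Delta\}$ neighbors in $A_\ell$.
\item We have $|A_j|=\Theta(nw_j^{1-\beta})$ for $j\le m$, and any two vertices of $A_m$ have $\Omega(|A_m|)$ common neighbors in $A_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the type of a vertex, its number of neighbors in a given class and set of layers is binomial. The means are given by~\eqref{eq:layerdegree} and~\eqref{eq:totaldegree}. For a heavy vertex of weight $w$, the mean number of neighbors in $A_\ell$ is both $\Omega(\log^6n)$ and $\gtrsim\min\{w,n\}$. So (i) and (ii) follow from Chernoff bounds and a union bound. The sizes in (iii) are binomial with mean $n^{\Omega(1)}$. Given the types, the edges inside $A_m$ are independent and have probability $\Omega(1)$ by (EP2), which gives the last statement.
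\end{proof}

On $\Good$ the graph $H$ is connected, since every vertex of $A_j$ with $\ell\le j<m$ has a neighbor in $A_{j+1}$. The next lemma quantifies this. For $k=i$ and a point mass $g$, it is the resistance bound mentioned in the introduction.

\begin{lemma}[Capacity lemma]\label{lem:capacity}
Assume $\Good$, and let $\ell\le i\le k\le m$. Then for all $g\colon A_i\to\R_{\ge0}$ and all $f$,
\[
\sum_{a\in A_i}g(a)(f(a)-\bar f)^2\lesssim\Lambda\cdot Q(f),\qquad\text{where }\
\Lambda:=\|g\|_\infty\,w_i^{1-\beta}w_k^{2\beta-4}+\|g\|_1\,w_k^{2\beta-6}.
\]
\end{lemma}

\begin{proof}
We place mass $g(a)$ on each $a\in A_i$ and move it to $A_m$ through an increasing sequence of layers. In each step, a vertex splits its mass evenly among its neighbors in the next set $A_j$. We show that every edge carries mass $\lesssim\Lambda$.

Up to layer $k$ we use long steps. Let $\tau:=(\beta-1)/(2\beta-4)>1$, let $i_0:=i$, and let $i_{t+1}:=\min\{k,\lfloor\tau i_t\rfloor\}$ until $i_r=k$. Since $\ell\to\infty$ and $m=O(\log n)$, we have $r=O(\log\log n)$. Moreover,
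\[
d_{i_{t+1}i_t}\ge d_{i_ti_{t+1}}\ge w_{i_t}^{1-\tau(\beta-2)}=w_{i_t}^{(3-\beta)/2}\ge\log^3n .
\]
Let $g_j$ be the distribution of the mass when it is in $A_j$. By Lemma~\ref{lem:degrees}~(i), each edge in step $t$ carries mass $O(\|g_{i_t}\|_\infty/d_{i_ti_{t+1}})$, and each vertex of $A_{i_{t+1}}$ receives mass through $O(d_{i_{t+1}i_t})$ edges. Hence
\[
\|g_{i_{t+1}}\|_\infty=O\big((w_{i_{t+1}}/w_{i_t})^{\beta-1}\big)\,\|g_{i_t}\|_\infty .
\]
The product of $O(\log\log n)$ constants is polylogarithmic, so $\|g_{i_t}\|_\infty\lesssim(w_{i_t}/w_i)^{\beta-1}\|g\|_\infty$ for all $t\le r$. The mass on an edge in step $t$ is therefore
\[
\lesssim\|g\|_\infty\,w_i^{1-\beta}(w_{i_t}w_{i_{t+1}})^{\beta-2}\le\Lambda,
\]
and we also get $\|g_k\|_\infty/D_k\lesssim\Lambda$.

From layer $k$ on we visit every layer. For $k<j\le m$, each vertex of $A_{j-1}$ passes at most an $O(1/D_{j-1})$ fraction of its mass to any given vertex. Hence $\|g_j\|_\infty/D_j=O(\|g\|_1/D_k^2)=O(\Lambda)$. For $k\le j<m$, an edge from $A_j$ to $A_{j+1}$ thus carries mass $O(\|g_j\|_\infty/D_j)\lesssim\Lambda$.

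All paths used by the mass have length $O(\log n)$. Applying the Cauchy-Schwarz inequality along each of them yields
\[
\sum_{a\in A_i}g(a)(f(a)-\bar f)^2\lesssim\Lambda\,Q(f)+\Lambda D_m\sum_{a\in A_m}(f(a)-\bar f)^2 .
\]
Finally, bound $(f(a)-f(a'))^2$ for $a,a'\in A_m$ by averaging over the common neighbors of $a$ and $a'$. By Lemma~\ref{lem:degrees}~(iii) this gives
\[
2|A_m|\sum_{a\in A_m}(f(a)-\bar f)^2=\sum_{a,a'\in A_m}(f(a)-f(a'))^2=O(Q(f)).
\]
Since $|A_m|=\Theta(D_m)$, the lemma follows.
\end{proof}

Next we show that the values of a function on $A_\ell$ control its values on all of $\Giant$, including the vertices of bounded degree.

\begin{lemma}[Fringe lemma]\label{lem:fringe}
Whp, $\Giant$ contains all heavy vertices, and for all $q\in\{1,2\}$, $f\colon\Giant\to\R$, and $c\in\R$,
\[
\sum_{v\in\Giant}\deg(v)|f(v)-c|^q\lesssim\En_q(f)+\sum_{a\in A_\ell}|f(a)-c|^q .
\]
\end{lemma}

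\begin{proof}
Let $\F$ be generated by the set of light vertices, their types, and the graph $G'$ that they induce. By Lemma~\ref{lem:degrees} and~\eqref{eq:conditional}, we may assume that $G'$ has maximum degree at most $\Delta$, that there are $\gtrsim n$ heavy vertices, and that $\Pr[\Good^c\mid\F]\le n^{-3}$.

Let $r$ be a polylogarithmic integer, to be chosen below. We partition $G'$ into connected \emph{pieces}. A component with fewer than $r$ vertices is a single piece. In a larger component we take a rooted spanning tree and repeatedly cut off a minimal subtree with at least $r$ vertices. A remainder of fewer than $r$ vertices is merged with an adjacent piece. These pieces have between $r$ and $r(\Delta+1)$ vertices.

Fix a piece $S$ with $|S|\ge r$ and a heavy vertex $u$. Let $Y$ be the number of neighbors of $u$ in $S$ if $z_u\in Z_\ell$, and let $Y:=0$ otherwise. By~\eqref{eq:layerdegree} we have $\Ex[Y\mid\F]\gtrsim r/n$. On $\Good$ we have $Y\le\Delta$, so
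\[
\Ex[Y\mid\F]\le\Delta\Pr[Y>0\mid\F]+n^{-2}.
\]
Hence $u$ has a neighbor in $S$ with conditional probability $\gtrsim r/n$. Given $\F$, these events are independent for different $u$, and the hidden factors do not depend on $r$. So if $r$ is a large enough power of $\log n$, then whp every piece of size at least $r$ has a heavy neighbor.

Assume this and $\Good$. Every heavy vertex has a neighbor in the connected graph $H$, so the heavy vertices lie in one component. All other components have fewer than $r$ vertices, so this component is $\Giant$. For a heavy vertex $v$, Lemma~\ref{lem:degrees}~(ii) gives
\[
\deg(v)|f(v)-c|^q\le2\Delta\sum_{a\in A_\ell,\ a\sim v}\big(|f(v)-f(a)|^q+|f(a)-c|^q\big).
\]
Each $a\in A_\ell$ has degree at most $\Delta$, so the heavy vertices together contribute no more than claimed.

Each piece $S\subseteq\Giant$ is joined by an edge $e_S$ to a heavy vertex $u_S$. It is connected, and its size and its degrees are polylogarithmic. So its contribution is $\lesssim|f(u_S)-c|^q+\sum_{uv}|f(u)-f(v)|^q$, where the sum runs over $e_S$ and the edges inside $S$. These edge sets are disjoint for different pieces, and a heavy vertex $u$ equals $u_S$ for at most $\deg(u)$ pieces. The bound for the heavy vertices now completes the proof.
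\end{proof}

These two lemmas already give the bounds that hold in all geometries.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\emptyset\ne S\subsetneq\Giant$ and $e:=e(S,\Giant\setminus S)\ge1$. By symmetry we may assume that $S$ contains at most half of $A_m$. Then $f:=\ind_S$ has $\bar f\le1/2$ and $Q(f)\le e$. Let $t:=|S\cap A_\ell|$. If $t\ge1$, choose $k\in[\ell,m]$ with $w_k^2\approx t$. Lemma~\ref{lem:capacity} with $i=\ell$ and $g=\ind_{S\cap A_\ell}$ gives $t/4\lesssim t^{\beta-2}e$. So in any case $t\lesssim e^{1/(3-\beta)}$. Lemma~\ref{lem:fringe} with $c=0$ yields $\vol(S)\lesssim e+t\lesssim e^{1/(3-\beta)}$.

For arbitrary $f$, Lemma~\ref{lem:capacity} with $i=\ell$, $k=m$, and $g\equiv1$ gives $\sum_{a\in A_\ell}(f(a)-\bar f)^2\lesssim n^{\beta-2}\En_2(f)$. Lemma~\ref{lem:fringe} with $c=\bar f$ shows $\gamma_2(G)\gtrsim n^{2-\beta}$. The remaining statements follow from~\eqref{eq:standard}.
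\end{proof}

\section{The Transfer Lemma}\label{sec:transfer}

We want to extend a function on $\Giant$ to a function of the types without increasing its energy by much. For the kernel $K$ itself this is impossible, because a vertex can have more edges than its light neighbors are able to support (see Example~\ref{ex:square}). We therefore damp the edges between distant layers. Let $\theta_{ij}:=(w_i/w_j)^{\beta-2}$. For a bounded function $F$ on $Z_{\le m}:=Z_0\cup\dots\cup Z_m$, let
\[
\Damp_q(F):=\sum_{0\le i\le j\le m}\theta_{ij}\int_{Z_i}\int_{Z_j}K(z,z')\,|F(z)-F(z')|^q\,d\nu(z')\,d\nu(z).
\]

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Whp there is a linear map $T$ from functions on $\Giant$ to bounded functions on $Z_{\le m}$ such that, for all $q\in\{1,2\}$, $f\colon\Giant\to\R$, and $c\in\R$,
\begin{align}
n\,\Damp_q(Tf)&\lesssim\En_q(f),\label{eq:T1}\\
\sum_{v\in\Giant}\deg(v)|f(v)-c|^q&\lesssim\En_q(f)+n\int_{Z_0}|Tf-c|^q\,d\nu.\label{eq:T2}
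\end{align}
\end{lemma}

\begin{proof}
The idea is to round every type to a random vertex of $H$. Then the damped kernel becomes a weighted graph on the vertices of $H$. This weighted graph is the expectation of a family of short paths through the other four classes. The paths that are actually present have small congestion, and they are concentrated because no single vertex matters much.

For $0\le t\le4$, let $\F_t$ be generated by the types of the vertices in $A\cup B^1\cup\dots\cup B^t$ and by the graph that they induce. Throughout the proof we assume that $A_\ell,\dots,A_m$ are non-empty and that $H$ is connected. This event belongs to $\F_0$ and contains $\Good$.

\medskip\noindent\emph{The map $T$.}
For a vertex $v\notin A$ in a layer $j\in[\ell,m]$, let $\sigma_v$ be the uniform distribution on its neighbors in $A_j$. If there are none, let $\sigma_v$ be uniform on $A_j$. For $y\in Z_j$, let $\bar\sigma_y$ be the expectation of $\sigma_v$ given $\F_0$ and $z_v=y$. Write $i^+:=\max\{i,\ell\}$. For $z\in Z_i$ with $i\le m$, define a distribution $\rho_z$ on $A_{i^+}$ and the value of $Tf$ by
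\[
\rho_z:=\frac{\int_{Z_{i^+}}K(z,y)\,\bar\sigma_y\,d\nu(y)}{\int_{Z_{i^+}}K(z,y)\,d\nu(y)},\qquad Tf(z):=\sum_a\rho_z(a)f(a).
\]
For $0\le i\le j\le m$ let
\[
\mathcal D^{ij}_q(f):=n\,\theta_{ij}\int_{Z_i}\int_{Z_j}K(z,z')\sum_{a,a'}\rho_z(a)\rho_{z'}(a')\,|f(a)-f(a')|^q\,d\nu(z')\,d\nu(z).
\]
We will show that whp, for all $i\le j$ and all $f$,
\begin{equation}\label{eq:key}
\mathcal D^{ij}_2(f)\lesssim\En_2(f).
\end{equation}

\medskip\noindent\emph{Inequality~\eqref{eq:key} implies the lemma.}
On indicator functions the energies for $q=1$ and $q=2$ agree. Applying~\eqref{eq:key} to $\ind_{\{f>t\}}$ and integrating over $t$, we obtain $\mathcal D_1^{ij}(f)\lesssim\En_1(f)$. By Jensen's inequality, $n\Damp_q(Tf)\le\sum_{i\le j}\mathcal D_q^{ij}(f)$. This sum has $O(\log^2n)$ terms, which proves~\eqref{eq:T1}.

For~\eqref{eq:T2}, let $a\in A_\ell$ and $v\in B^1$. On $\Good$, the events $z_v\in Z_\ell$ and $v\sim a$ imply $\sigma_v(a)\ge1/\Delta$. So by~\eqref{eq:layerdegree} and~\eqref{eq:conditional}, whp for all $a\in A_\ell$,
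\[
\int_{Z_\ell}\bar\sigma_y(a)\,d\nu(y)\ge\frac1\Delta\Big(\int_{Z_\ell}p(z_a,y)\,d\nu(y)-\Pr[\Good^c\mid\F_0]\Big)\gtrsim\frac1n .
\]
Using~\eqref{eq:layerdegree} twice more, we get
\[
n\int_{Z_0}\rho_z(a)\,d\nu(z)=\Theta\Big(\frac{d_{\ell0}}{d_{0\ell}}\Big)\cdot n\int_{Z_\ell}\bar\sigma_y(a)\,d\nu(y)\gtrsim1 .
\]
For $z,z'\in Z_0$, Jensen's inequality gives
\[
\sum_a\rho_z(a)|f(a)-c|^q\le2\sum_{a,a'}\rho_z(a)\rho_{z'}(a')|f(a)-f(a')|^q+2|Tf(z')-c|^q .
\]
We multiply by $nK(z,z')$ and integrate over $Z_0\times Z_0$. Since $d_{00}=1$, the result is
\[
\sum_{a\in A_\ell}|f(a)-c|^q\lesssim\mathcal D_q^{00}(f)+n\int_{Z_0}|Tf-c|^q\,d\nu .
\]
Together with Lemma~\ref{lem:fringe} this proves~\eqref{eq:T2}.

\medskip\noindent\emph{Connectors.}
It remains to prove~\eqref{eq:key}. Fix $i\le j$, and write $\theta:=\theta_{ij}\le1$ and $\kappa:=\theta/(d_{ii^+}d_{jj^+})$. A \emph{connector} is a sequence $(a,v_1,v_2,v_3,v_4,a')$ with $a\in A_{i^+}$, $a'\in A_{j^+}$, and $v_t\in B^t$, such that $v_1v_2v_3v_4$ is a path in $G$ whose vertices lie in the layers $i^+,i,j,j^+$, in this order. Its \emph{mass} is $\kappa\,\sigma_{v_1}(a)\,\sigma_{v_4}(a')$. Define the random quadratic form
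\[
X(f):=\sum_{\text{connectors}}\text{mass}\cdot(f(a)-f(a'))^2 .
\]
For $v\notin A$, let $X_v$ be the part of this sum that comes from the connectors containing $v$. Given $\F_0$ and the types of $v_1,\dots,v_4$, the three edges of the path and the distributions $\sigma_{v_1},\sigma_{v_4}$ are independent. Integrating first over the types of $v_1$ and $v_4$, and using~\eqref{eq:layerdegree}, we find
\begin{equation}\label{eq:meanX}
\Ex[X(f)\mid\F_0]=\Theta\big(\mathcal D_2^{ij}(f)\big).
\end{equation}

\begin{claim}\label{cla:counting}
There is a number $1\le R\lesssim1$ such that on $\Good$ we have $X\le R\,\En_2$, and $X_v\le R\,Q$ for all $v\notin A$.
\end{claim}

\begin{proof}
If $i^+\ne i$, then $w_i\approx w_{i^+}\approx1$. So in all cases $d_{ii^+}\approx d_{i^+i}\approx D_{i^+}\approx D_i$, and likewise for $j$. By Lemma~\ref{lem:degrees}~(i), every connector of positive mass is a path in $G$, and its mass is $\lesssim\theta/(D_i^2D_j^2)$. This path lies in the component of $H$, which we may assume to be $\Giant$ by Lemma~\ref{lem:fringe}.

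The same part of Lemma~\ref{lem:degrees} bounds the number of ways to extend a partial connector by one vertex.
\begin{itemize}
\item Across $av_1$ or $v_1v_2$, in either direction, there are $\lesssim D_i$ ways.
\item Across $v_3v_4$ or $v_4a'$, in either direction, there are $\lesssim D_j$ ways.
\item From $v_2$ to $v_3$ there are $\lesssim d_{ij}+1\lesssim D_i$ ways.
\item From $v_3$ to $v_2$ there are $\lesssim d_{ji}=D_j/\theta$ ways.
\end{itemize}
Multiplying these numbers gives the following upper bounds, up to polylogarithmic factors. In the last row we choose $v_1,v_2$ starting from $a$, and the other vertices starting from the prescribed $v_3$ or $v_4$.
\[
\begin{array}{l|c|c}
\text{prescribed part}&\text{number of connectors}&\text{total mass}\\\hline
\text{one of the edges }av_1,\ v_1v_2,\ v_2v_3&D_i^2D_j^2&\theta\\
\text{one of the edges }v_3v_4,\ v_4a'&D_i^2D_j^2/\theta&1\\
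v_1\text{ or }v_2&D_i^3D_j^2&\theta D_i\\
v_3\text{ or }v_4&D_i^2D_j^3/\theta&D_j\\
a\text{ together with }v_3\text{ or }v_4&D_i^2D_j^2&\theta
\end{array}
\]
By the first two rows, every edge of $G$ lies in connectors of total mass $\lesssim1$. Connectors have five edges, so $X\lesssim\En_2$.

Now fix $v\notin A$. Let $g(a)$ be the total mass of the connectors that contain $v$ and start in $a$, and let $g'(a')$ be the total mass of those that contain $v$ and end in $a'$. Then
\[
X_v(f)\le2\sum_{a\in A_{i^+}}g(a)(f(a)-\bar f)^2+2\sum_{a'\in A_{j^+}}g'(a')(f(a')-\bar f)^2 .
\]
We apply Lemma~\ref{lem:capacity} to both sums. By the third and fourth rows, $\|g'\|_\infty\le\|g'\|_1\lesssim D_j$. So for $g'$, the choice $k=j^+$ gives $\Lambda\lesssim D_j/D_j+D_j/D_j^2\lesssim1$. If $v\in B^1\cup B^2$, then $\|g\|_1\lesssim D_i$, and the choice $k=i^+$ gives $\Lambda\lesssim1$ for $g$ in the same way.

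If $v\in B^3\cup B^4$, then $\|g\|_1\lesssim D_j$ and $\|g\|_\infty\lesssim\theta$ by the last two rows. We choose $k:=\lceil(i^++j^+)/2\rceil$, so that $w_k^2\approx w_iw_j$. Then
\[
\Lambda\lesssim\Big(\frac{w_i}{w_j}\Big)^{\beta-2}w_i^{1-\beta}(w_iw_j)^{\beta-2}+w_j^{3-\beta}(w_iw_j)^{\beta-3}=2w_i^{\beta-3}\le2 .
\]
In all cases $X_v\lesssim Q$.
\end{proof}

\begin{claim}\label{cla:round}
For $1\le t\le4$, whp $\Ex[X\mid\F_{t-1}]\le2\,\Ex[X\mid\F_t]+O(R\log^2n)\,Q$.
\end{claim}

\begin{proof}
Every connector contains exactly one vertex of $B^t$. Hence
\[
\Ex[X\mid\F_t]=\sum_{v\in B^t}M_v,\qquad\text{where }M_v:=\Ex[X_v\mid\F_t].
\]
The form $X_v$ involves no other vertex of $B^t$. So $M_v$ is a function of $\F_{t-1}$, of the type of $v$, and of the edges from $v$ to the earlier classes. Therefore the forms $M_v$ are independent given $\F_{t-1}$.

To apply Lemma~\ref{lem:chernoff} we truncate them. Since $H$ is connected, $(f(a)-f(a'))^2\le nQ(f)$ for all vertices $a,a'$ of $H$. The connectors through $v$ have total mass at most $\kappa n^3$, and $\kappa\lesssim1$. Thus $X_v\le n^5Q$ and $M_v\le n^5Q$ hold always. By Claim~\ref{cla:counting},
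\[
M_v\le\big(R+n^5\Pr[\Good^c\mid\F_t]\big)\,Q .
\]
By~\eqref{eq:conditional}, the event $\mathcal A$ that $M_v\le2RQ$ for all $v\in B^t$ holds whp. By~\eqref{eq:conditional} again, whp $\Pr[\mathcal A^c\mid\F_{t-1}]\le n^{-6}$. Let $M_v':=M_v$ if $M_v\le2RQ$, and $M'_v:=0$ otherwise. These forms are still independent given $\F_{t-1}$, and whp
\[
\Ex[X\mid\F_{t-1}]\le\sum_{v\in B^t}\Ex[M'_v\mid\F_{t-1}]+Q .
\]
Now apply Lemma~\ref{lem:chernoff} conditionally on $\F_{t-1}$, with $2RQ$ in place of $Q$, and use $M_v'\le M_v$.
\end{proof}

We have $\Ex[X\mid\F_4]=X$. Four applications of Claim~\ref{cla:round}, followed by Claim~\ref{cla:counting}, show that whp $\Ex[X\mid\F_0]\lesssim X+Q\lesssim\En_2$. By~\eqref{eq:meanX} and a union bound over $i$ and $j$, this proves~\eqref{eq:key} and hence the lemma.
\end{proof}

\section{Conductance, Spectrum, and Mixing Time}\label{sec:main}

By the transfer lemma, lower bounds for the graph follow from deterministic inequalities for $\Damp_q$. We prove one for product models and one for arbitrary models, and then turn to the upper bounds. The first lemma shows that in a product model the damping loses nothing.

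\begin{lemma}\label{lem:productkernel}
In a product model there is a linear map $F\mapsto F^*$ from bounded functions on $Z_{\le m}$ to bounded functions on $\Space$ such that, for $q\in\{1,2\}$,
\[
\En_q^J(F^*)\lesssim\Damp_q(F)\qquad\text{and}\qquad\int_{Z_0}|F(x,w)-F^*(x)|^q\,d\nu\lesssim\Damp_q(F).
\]
\end{lemma}

\begin{proof}
Let $W_j$ denote a random weight conditioned to lie in $[w_j,w_{j+1})$. Put $F_j(x):=\Ex[F(x,W_j)]$ and $F^*:=F_1$. For $0\le j<m$ let
\[
\psi_j(x,y):=p\big((x,w_j),(y,w_j)\big),\qquad \eps_j:=w_j^{2\beta-4}\,\Damp_q(F),
\]
and let $\pi_j$ be the probability measure on $\Space^2$ with density proportional to $\psi_j$. By (EP1), this density is $\Theta(n/w_j^2)\,\psi_j$, and both marginals of $\pi_j$ have density $\Theta(1)$ with respect to $\mu$.

Let $i\in\{j,j+1\}$. By (EP3) and $b\ge C_1$ we have $p\ge\psi_j/C_1$ on $Z_i\times Z_{j+1}$. Also $\theta_{i,j+1}=\Theta(1)$, and both layers have measure $\Theta(w_j^{1-\beta})$. So the term $(i,j+1)$ of $\Damp_q(F)$ and Jensen's inequality give
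\begin{equation}\label{eq:adjacent}
\int\Ex|F(x,W_i)-F_{j+1}(y)|^q\,d\pi_j(x,y)=O(\eps_j).
\end{equation}
For $i=j+1$, another application of Jensen's inequality yields
\begin{equation}\label{eq:horizontal}
\int|F_{j+1}(x)-F_{j+1}(y)|^q\,d\pi_j(x,y)=O(\eps_j).
\end{equation}
Combining this with~\eqref{eq:adjacent} for $i=j$, we obtain
\[
\int\Ex|F(x,W_j)-F_{j+1}(x)|^q\,d\mu(x)=O(\eps_j).
\]
The case $j=0$ is the second inequality of the lemma. For general $j$ it follows that $\|F_j-F_{j+1}\|_q^q=O(\eps_j)$. The numbers $\eps_j$ grow geometrically, so the triangle inequality gives $\|F_1-F_{j+1}\|_q^q=O(\eps_j)$. Inserting this into~\eqref{eq:horizontal}, we get
\begin{equation}\label{eq:eachscale}
\int|F^*(x)-F^*(y)|^q\,d\pi_j(x,y)=O(\eps_j)\qquad\text{for }0\le j<m .
\end{equation}

It remains to bound $J$ by the measures $\pi_j$. Assign to a pair of weights $w,w'$ the least $j<m$ with $w_j^2\ge C_1ww'$, and assign $j=m-1$ if there is none. Then $p((x,w),(y,w'))=O(\psi_j(x,y))$, by (EP3) in the first case and by (EP2) in the second. By~\eqref{eq:producttail}, a random pair is assigned $j$ with probability $\lesssim w_j^{2-2\beta}$. Hence
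\[
J(x,y)\,d\mu(x)\,d\mu(y)\lesssim\sum_{j<m}w_j^{4-2\beta}\,d\pi_j(x,y),
\]
and~\eqref{eq:eachscale} gives $\En_q^J(F^*)\lesssim m\,\Damp_q(F)$.
\end{proof}

In an arbitrary model the damping costs at most a factor $\gamma_q(K)$, because the layers on which it is stronger carry too few edges to matter.

\begin{lemma}\label{lem:generalkernel}
Let $q\in\{1,2\}$ and $\gamma:=\gamma_q(K)$. Either $\gamma^2=O(n^{2-\beta})$, or all bounded $F$ on $Z_{\le m}$ satisfy
\[
\gamma^2\,\min_c\int_{Z_0}|F-c|^q\,d\nu=O\big(\Damp_q(F)\big).
\]
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ be a small constant. If $w_m^{2-\beta}>\eps\gamma$, then $\gamma^2=O(n^{2-\beta})$. Otherwise let $k\in[1,m]$ be minimal with $w_k^{2-\beta}\le\eps\gamma$. Shift $F$ so that the minimum in the statement is attained at $c=0$, and call its value $N$. Let $F'$ equal $F$ on $Z_{\le k}$ and $0$ on the rest of $\Types$. Then $\gamma N\le\En_q^K(F')$.

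On $Z_{\le k}$ all damping factors are at least $w_k^{2-\beta}$. By (EP1) and (PL), a type $z$ of weight $w$ satisfies $\int_{\Types\setminus Z_{\le k}}K(z,\cdot)\,d\nu=O(w\,w_k^{2-\beta})$. Hence
\[
\En_q^K(F')=O\Big(w_k^{\beta-2}\,\Damp_q(F)+w_k^{2-\beta}\int_{Z_{\le k}}w\,|F|^q\,d\nu\Big).
\]
For $z\in Z_{\le k}$ of weight $w$ we have $w=O(\int_{Z_0}K(z,\cdot)\,d\nu)$, while $\int_{\Types}K(z',\cdot)\,d\nu=O(1)$ for $z'\in Z_0$. So the bound $|F(z)|^q\le2|F(z)-F(z')|^q+2|F(z')|^q$ shows that the last integral is $O(w_k^{\beta-2}\Damp_q(F)+N)$. Altogether,
\[
\gamma N=O\big(w_k^{\beta-2}\,\Damp_q(F)+w_k^{2-\beta}N\big).
\]
For small $\eps$ the last term is absorbed by the left hand side. Finally, $w_k^{\beta-2}=O(1/\gamma)$ by the minimality of $k$.
\end{proof}

For the upper bounds we evaluate test functions at the sampled types. The only difficulty is to show that they remain large on $\Giant$.

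\begin{lemma}\label{lem:upper}
In every model and for $2\le k=k(n)\le n$, a.a.s.\ $\lambda_k(G)\lesssim\lambda_{2k-2}(K)$ and $\gamma_1(G)\lesssim\gamma_1(K)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:totaldegree} we have $\int_{Z_\ell}K(z,\cdot)\,d\nu\gtrsim1$ for all $z\in\Types$, and $\int_\Types K(z',\cdot)\,d\nu\lesssim1$ for $z'\in Z_\ell$. Integrating $|F(z)|^q\le2|F(z)-F(z')|^q+2|F(z')|^q$ against $K$ over $\Types\times Z_\ell$ gives
\begin{equation}\label{eq:kernelfringe}
\|F\|_q^q\lesssim\En_q^K(F)+\int_{Z_\ell}|F|^q\,d\nu .
\end{equation}
For $z\in Z_\ell$ let $\hat F(z)$ be the average of $F$ over $Z_\ell$ with weights $K(z,\cdot)\,d\nu$, and let $\hat F:=0$ outside $Z_\ell$. Jensen's inequality, \eqref{eq:layerdegree}, and $K\le n$ imply
\[
\int_{Z_\ell}|F-\hat F|^q\,d\nu\le\En_q^K(F),\qquad \sup_z|\hat F(z)|^q=O\Big(\frac n{D_\ell}\Big)\int_{Z_\ell}|F|^q\,d\nu .
\]
Combining this with~\eqref{eq:kernelfringe}, we find a number $L\lesssim1$ with the following property. If $\En_q^K(F)\le\|F\|_q^q/L$, then $\int_{Z_\ell}|F|^q\,d\nu\le4\|\hat F\|_q^q$, and
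\begin{equation}\label{eq:flat}
\|F\|_q^q\lesssim\|\hat F\|_q^q,\qquad\sup_z|\hat F(z)|^q=O\Big(\frac n{\log^6n}\Big)\,\|\hat F\|_q^q .
\end{equation}
We also introduce the random quantity
\[
Y_q(F):=\sum_{uv\in E(G)}|F(z_u)-F(z_v)|^q+\sum_{v\colon z_v\in Z_\ell}|F(z_v)-\hat F(z_v)|^q,
\]
which has expectation at most $2n\,\En_q^K(F)$. Since $\Giant$ contains all vertices of layer $\ell$ whp,
\begin{equation}\label{eq:sampled}
\sum_{v\in V}|\hat F(z_v)|^q\le2\sum_{v\in\Giant}|F(z_v)|^q+2\,Y_q(F).
\end{equation}

\emph{Eigenvalues.} Let $\lambda:=\lambda_{2k-2}(K)+n^{-2}$. It suffices to show $\lambda_k(G)\lesssim\lambda$, because the term $n^{-2}$ is negligible by Theorem~\ref{thm:iso}. As $\lambda_k(G)\le2$, we may assume that $\lambda$ is below any given inverse power of $\log n$. Choose a space $U$ of dimension $2k-2$ on which $\En_2^K(F)\le\lambda\|F\|_2^2$. The forms $F\mapsto\hat F(z_v)^2$ on $U$ are independent, so by~\eqref{eq:flat} and Lemma~\ref{lem:chernoff}, whp
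\[
n\|F\|_2^2\lesssim n\|\hat F\|_2^2\le4\sum_{v\in V}\hat F(z_v)^2\qquad\text{for all }F\in U.
\]
The trace of $Y_2$ on $U$, with respect to $\|\cdot\|_2$, has expectation at most $4n\lambda(k-1)$. So a.a.s.\ it is at most $4n\lambda(k-1)\log n$, and then at most $k-2$ eigenvalues of $Y_2$ exceed $4n\lambda\log n$. Thus $Y_2(F)\le4n\lambda\log n\,\|F\|_2^2$ on a subspace of dimension $k$. For $F$ in this subspace let $f(v):=F(z_v)$. As $\lambda$ is small, \eqref{eq:sampled} gives $\sum_{v\in\Giant}f(v)^2\gtrsim n\|F\|_2^2$, while $\En_2(f)\le Y_2(F)\lesssim n\lambda\|F\|_2^2$. The functions $f$ therefore form a space of dimension $k$ with Rayleigh quotients $\lesssim\lambda$.

\emph{Conductance.} Let $\gamma:=\gamma_1(K)+n^{-2}$, which we may again assume to be small. Passing to a level set of a nearly optimal function, we find $S\subseteq\Types$ with $0<\nu(S)\le1/2$ and $\En_1^K(\ind_S)\le\gamma\,\nu(S)$. Both $F=\ind_S$ and $F=1-\ind_S$ satisfy~\eqref{eq:flat} with $q=1$. For both of them, a Chernoff bound gives $\sum_v\hat F(z_v)\gtrsim n\nu(S)$ whp, and Markov's inequality gives $Y_1(F)\le2n\gamma\,\nu(S)\log n$ a.a.s. By~\eqref{eq:sampled}, the set $S$ splits $\Giant$ into two parts with $\gtrsim n\nu(S)$ vertices each. There are at most $Y_1(\ind_S)\lesssim n\gamma\,\nu(S)$ edges between them.
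\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
A function of the position alone has the same energy for $K$ as for $J$. Hence $\lambda_{2k-2}(K)\le\lambda_{2k-2}(J)$ and $\gamma_1(K)\le\gamma_1(J)$, and the upper bounds follow from Lemma~\ref{lem:upper}.

For the lower bounds let $T^*f:=(Tf)^*$. By Lemmas~\ref{lem:transfer} and~\ref{lem:productkernel} there is $L\lesssim1$ such that whp, for all $f$, $c$, and $q$,
\[
n\,\En^J_q(T^*f)\le L\,\En_q(f),\qquad\sum_{v\in\Giant}\deg(v)|f(v)-c|^q\le L\big(\En_q(f)+n\|T^*f-c\|_q^q\big).
\]
Let $q=1$, and let $c$ minimize the last norm. Multiplying the second inequality by $\gamma_1(J)\le1$ and using the first, we get $\gamma_1(J)\le(L+L^2)\gamma_1(G)$.

Now let $q=2$ and $c=0$. Since $\lambda_k(J)\le1$, we may assume $\lambda_k(G)\le1/(2L)$. On the span of the first $k$ eigenfunctions of the random walk on $\Giant$, the second inequality gives $\sum_v\deg(v)f(v)^2\le2Ln\|T^*f\|_2^2$. So $T^*$ is injective on this span, and $\En_2^J(T^*f)\le2L^2\lambda_k(G)\|T^*f\|_2^2$. Hence $\lambda_k(J)\le2L^2\lambda_k(G)$. The statement on the mixing time follows from the case $k=2$ and~\eqref{eq:standard}.
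\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}~(i)]
The upper bound is Lemma~\ref{lem:upper}, and $\gamma_q(G)\gtrsim n^{2-\beta}$ is part of Theorem~\ref{thm:iso}. This also covers the first alternative of Lemma~\ref{lem:generalkernel}. In the second alternative, \eqref{eq:T1} and~\eqref{eq:T2} give
\[
\gamma_q(K)^2\,\min_c\sum_{v\in\Giant}\deg(v)|f(v)-c|^q\lesssim\En_q(f)+n\,\Damp_q(Tf)\lesssim\En_q(f).\qedhere
\]
\end{proof}

\section{Examples: GIRGs and the Limits of the Mean Field}\label{sec:examples}

\paragraph{The distance model:}
Here Theorem~\ref{thm:product} leaves only a computation.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Condition (EP1) holds because $\int_0^1\min\{1,t/u\}^\alpha\,du=\Theta(\min\{1,t\})$. Conditions (EP2) and (EP3) are immediate from~\eqref{eq:distance}, and all three also hold in the threshold case. Let $t:=n\upsilon(x-y)\le n$. For $t\le1$ we have $J(x,y)=\Theta(n)$. For $t\ge1$, summing~\eqref{eq:producttail} over dyadic scales gives $J(x,y)\lesssim nt^{-s}$. Conversely, we always have $p=\Omega(t^{-\alpha})$, and with probability $\Omega(t^{1-\beta})$ both weights exceed a large multiple of $\sqrt t$, in which case $p=\Omega(1)$. Thus
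\[
J(x,y)\approx J_s(x-y),\qquad\text{where }J_s(h):=n\min\{1,(n\upsilon(h))^{-s}\}.
\]

(i) The characters $e^{2\pi ik\cdot x}$ diagonalize the energy of $J_s$, with eigenvalues $2\int J_s(h)(1-\cos(2\pi k\cdot h))\,dh$. These are $O(1)$ because $s>1$, so the truncation at $1$ in the definition of $\gamma_2$ costs only a constant. The claim follows from Theorem~\ref{thm:product}.

(ii) We show that $\gamma_q(J_s)\approx n^{-\xi_q}$. Note that $\upsilon(h)=\Theta(\|h\|^\delta)$. For bounded $F$ let $\varphi(h):=\|F(\cdot+h)-F\|_q$. This function is subadditive, the energy of $F$ is $E:=\int J_s\,\varphi^q$, and $\min_c\|F-c\|_q^q\le\int\varphi^q$ by Jensen's inequality. Since $J_s\ge n^{1-s}$ everywhere, we get $\gamma_q(J_s)\ge n^{1-s}$.

Let $r:=n^{-1/\delta}$, and for $I\in\mathcal I$ let $P_I:=\{h\mid|h_i|\le r\text{ for all }i\in I\}$. On $P_I$ we have $J_s=\Omega(n)$. For $h\in P_I$, the set $P_I\cap(h-P_I)$ has volume $\Omega(r^{|I|})$. Averaging $\varphi(h)\le\varphi(h')+\varphi(h-h')$ over $h'$ in this set gives
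\[
\varphi(h)^q=O\big(n^{|I|/\delta-1}E\big)\qquad\text{for all }h\in P_I.
\]
If $|I|=\delta$, then every $h\in\T^d$ is a sum of $\lceil1/r\rceil$ elements of $P_I$, so $\varphi(h)^q=O(n^{q/\delta}E)$. If $\delta^*<\infty$, then every coordinate axis lies in some $P_I$ with $|I|\le\delta^*$, so $\varphi(h)^q=O(n^{\delta^*/\delta-1}E)$ for all $h$. The three bounds together give $\gamma_q(J_s)=\Omega(n^{-\xi_q})$.

For the upper bound let $i$ be a coordinate that attains the maximum in the definition of $\delta^*$, and let $F(x):=\cos(2\pi x_i)$. Then $\varphi(h)=O(|h_i|)$. Treating the sets $I\ni i$ and $I\not\ni i$ separately, we see that
\[
\int_{\|h\|\le u}|h_i|^q\,dh=O\big(u^{\delta+q}+u^{\delta^*}\big)\qquad\text{for }u\le1,
\]
where the second term is absent if $\delta^*=\infty$. Now sum over dyadic $u\in[r,1]$. Each of the two terms is monotone in $u$, so
\begin{equation}\label{eq:hyperplane}
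\int J_s(h)|h_i|^q\,dh\lesssim\sum_un(nu^\delta)^{-s}\big(u^{\delta+q}+u^{\delta^*}\big)\lesssim n^{-q/\delta}+n^{1-\delta^*/\delta}+n^{1-s}.
\end{equation}
Hence $\gamma_q(J_s)\lesssim n^{-\xi_q}$, and Theorem~\ref{thm:product} completes the proof.
\end{proof}

\begin{example}\label{ex:girg}
Ordinary GIRGs have $\mathcal I=\{[d]\}$, so $\delta=d$, $\delta^*=\infty$, and $\xi_q=\min\{\alpha-1,\beta-2,q/d\}$. In particular, the hyperplane cuts of~\cite{GIRG} are optimal up to polylogarithmic factors. The case $d=1$ contains hyperbolic random graphs~\cite{GIRG}, and for $\alpha=\infty$ we recover the exponent of~\cite{KM}. The minimum component distance in dimension $d\ge2$ has $\delta=\delta^*=1$, so its whole giant component mixes in polylogarithmic time.
\end{example}

\begin{example}
Let $\|h\|=\min\{|h_1|,\max\{|h_2|,|h_3|\}\}$. Then $\delta=1$ and $\delta^*=2$, so $\xi_1=\xi_2=\min\{\alpha-1,\beta-2\}>0$. By~\eqref{eq:hyperplane}, only $\lesssim n^{1-\xi_1}$ edges are expected to join the halves $\{0\le x_1<1/2\}$ and $\{1/2\le x_1<1\}$. This distance is not the maximum of one coordinate and a function of the others. The question in~\cite{KLSS} was whether all such distances give expanders, so the answer is negative, and up to polylogarithmic factors the correct condition is $\delta^*=\delta$. The example also indicates that the criterion for sublinear separators stated in~\cite{KRS} needs an amendment when a minimum is taken over terms of different depth.
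\end{example}

\begin{remark}
The hidden factors in Theorem~\ref{thm:distance}~(i) do not depend on $d$, so the dimension may grow with $n$. For the maximum norm, $J_s$ is within constant factors of $\sum_un(nu)^{-s}\ind_{\{\upsilon\le u\}}$, summed over dyadic $u\in[1/n,1]$. The set $\{\upsilon\le u\}$ is a cube of side $u^{1/d}$. The average of $1-\cos(2\pi k\cdot h)$ over it is $\Omega(u^{2/d})$ for all $k\ne0$, and it is $O(u^{2/d})$ for a unit vector. So the exponent $\xi_2$ of Example~\ref{ex:girg} is valid for every $d=d(n)$, and the mixing time is polylogarithmic exactly if $d=\Omega(\log n/\log\log n)$.
\end{remark}

\paragraph{A model in which the square is attained:}
In the next example, certain vertices form bridges between distant places. The kernel spreads each bridge over many places. In the graph, a bridge ends in one small region, which can be cut off cheaply.

\begin{example}\label{ex:square}
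Let $0<\xi\le(\beta-2)/2$, and let $k$ be maximal with $w_k\le n^{\xi/(\beta-2)}$. Thus $w_k\le\sqrt n$ and $w_k^{2-\beta}=\Theta(n^{-\xi})$. We call the vertices of layer $k$ \emph{hubs}. Take $\Space=\T^2$ and any weight distribution satisfying (PL), and divide the circle $\T$ into $\lceil n/w_k\rceil$ equal arcs, called \emph{cells}. Two vertices of types $(x,w)$ and $(y,w')$ are joined by an \emph{ordinary} edge if $|x_1-y_1|\le ww'/n$. They are joined by a \emph{special} edge if the first is a hub, the second is in layer $0$, and $x_2$ and $y_1$ lie in the same cell. There are no other edges. Conditions (EP1) and (EP2) hold, since special edges add only $O(w_k/n)$ to the marginal probability between layers $k$ and $0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:general}~(ii)]
The first model is the GIRG with $d=1$ and $\alpha=1+\xi$. Indeed, there we have $n^{-\xi}\approx\gamma_q(G)\lesssim\gamma_q(K)\le\gamma_q(J)\approx n^{-\xi}$.

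The second model is Example~\ref{ex:square}. We show that $\gamma_q(K)=\Omega(w_k^{2-\beta})$, and that a.a.s.\ $\gamma_1(G)\lesssim w_k^{4-2\beta}$. By~\eqref{eq:standard} and part~(i), both bounds are then tight for $q\in\{1,2\}$.

\emph{The kernel.} Draw $z=(x,w)$ from $\nu(\cdot\mid Z_k)$. Draw $z'$ from $\nu(\cdot\mid Z_0)$, conditioned to have its first coordinate within distance $w_k/n$ of $x_1$. Draw $z''$ from $\nu(\cdot\mid Z_0)$, conditioned to have its first coordinate in the cell of $x_2$. The pairs $(z,z')$ and $(z,z'')$ both have density $O(w_k^{\beta-2})\,K$ with respect to $\nu\otimes\nu$. Since $x_1$ and $x_2$ are independent and uniform, $z'$ and $z''$ are independent with law $\nu(\cdot\mid Z_0)$. If $c$ is the mean of $F$ on $Z_0$, it follows that
\[
\int_{Z_0}|F-c|^q\,d\nu\le\Ex|F(z')-F(z'')|^q=O\big(w_k^{\beta-2}\En_q^K(F)\big).
\]
The proof of~\eqref{eq:kernelfringe}, with $Z_0$ in place of $Z_\ell$, loses only constants. So $\|F-c\|_q^q=O(w_k^{\beta-2}\En_q^K(F))$, as required.

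\emph{The graph.} Color a vertex red if its first coordinate lies in $[0,1/2)$, and blue otherwise. A hub \emph{marks} the cell that contains its second coordinate. For each cell marked by exactly one hub, we \emph{recolor} all vertices of weight less than $w_k$ whose first coordinate lies in that cell, and give them the color of the hub.

Whp there are $O(nw_k^{1-\beta})$ hubs. In that case, given all weights and first coordinates, each cell is marked with probability $O(w_k^{2-\beta})$. So a.a.s.\ only $n^{1-\Omega(1)}$ vertices are recolored. Hence both colors occur on $\gtrsim n$ vertices of layer $\ell$, and these vertices lie in $\Giant$. There are three kinds of edges between the colors. We estimate their expected numbers using~\eqref{eq:producttail}.
\begin{enumerate}[(a)]
\item A special edge joins different colors only if its cell is marked by a second hub. This gives $O\big((nw_k^{1-\beta})^2\cdot n\cdot(w_k/n)^2\big)=O(nw_k^{4-2\beta})$ edges.
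\item An ordinary edge without a recolored endpoint must cross $0$ or $1/2$ in the first coordinate. This gives $O\big(n^2\,\Ex[\min\{1,ww'/n\}^2]\big)\lesssim n^{3-\beta}\le nw_k^{4-2\beta}$ edges.
\item An ordinary edge with a recolored endpoint must join two different cells or have an endpoint of weight at least $w_k$. The expected number of ordinary edges with one of these two properties is $O\big(n\,\Ex[ww'\min\{1,ww'/w_k\}]\big)\lesssim nw_k^{2-\beta}$. Each of them has an endpoint in a marked cell with probability $O(w_k^{2-\beta})$, which gives $\lesssim nw_k^{4-2\beta}$ edges.
\end{enumerate}
By Markov's inequality, a.a.s.\ the coloring cuts $\lesssim nw_k^{4-2\beta}$ edges. So $\gamma_1(G)\lesssim w_k^{4-2\beta}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $2<\beta<3$, the average distance in a scale-free network is the same in all geometries~\cite{BKL}. The mixing time behaves in the opposite way. It ranges from polylogarithmic to $n^{\beta-2}$, and every exponent in between occurs. We have shown that it is nevertheless governed by one rule. In a product model, the bottlenecks and the small eigenvalues of the graph are those of the ground space, and in an arbitrary model they can be worse by at most a square.

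Several questions remain open. Polylogarithmic factors cannot be avoided altogether, but we do not know their optimal powers. We also do not know whether the index $2k-2$ in Theorem~\ref{thm:product} can be replaced by $k$. Finally, it would be interesting to have a similar reduction for vertex separators and treewidth, where a vertex of large degree counts only once.

\end{document}
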